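\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pet}{\operatorname{pet}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}

\title{Finiteness properties of topological full groups\\
of arbitrary one-sided shifts of finite type}
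\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H. Matui proved that the topological full group of an irreducible one-sided shift of finite type is of type F$_\infty$, and X. Li extended this to finite products. We drop irreducibility and determine the finiteness properties exactly. Let $G$ be a finite product of groupoids of arbitrary one-sided shifts of finite type, and let $Y$ be a clopen set. The finite orbits of $G|Y$ give rise to finitely many `ends'. We show that a subgroup of $[[G|Y]]$ containing the commutator subgroup is of type F$_n$ if and only if it is of type FP$_n$, if and only if every set of at most $n$ ends is contracted by one of its elements. In particular, it is of type F$_\infty$ when there is no finite orbit. For $[[G|Y]]$ itself the criterion is a linear condition on the adjacency matrices. We also compute the Bieri-Neumann-Strebel-Renz invariants of the finite index subgroup fixing the finite orbits pointwise.
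\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A one-sided shift of finite type gives rise to an \'etale groupoid $G$. Its topological full group $[[G]]$ consists of the homeomorphisms of the shift space which locally replace one prefix by another. Full shifts yield the Higman-Thompson groups, which are of type F$_\infty$ by a theorem of K. S. Brown \cite{Br}. H. Matui \cite[Theorem 6.21]{M} proved that $[[G|Y]]$ is of type F$_\infty$ for every non-empty clopen set $Y$, provided that the adjacency matrix is irreducible and is not a permutation matrix.

Several extensions are known. J. Belk, C. Bleak, F. Matucci and M. Zaremsky \cite{BBMZ} treated graphs with an irreducible core. X. Li \cite{Li} obtained type F$_\infty$ for finite products of irreducible shifts, as a case of a result on graphs with enough closed paths at every vertex. D. Farley and B. Hughes \cite{FH} gave a sufficient condition for groups of local similarities. Some hypothesis is unavoidable in such results. Indeed, the Houghton group $H_n$ arises from a reducible shift of finite type, and it is of type F$_{n-1}$ but not of type FP$_n$ (\cite[Theorem 5.1]{Br}). On the other hand, the group $QV$ also arises from a reducible shift, and it is of type F$_\infty$ (\cite{NS}).

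In this paper we give a necessary and sufficient condition, with no assumption on the matrices. Let $G=G_1\times\dots\times G_k$, where $G_i$ is the groupoid of an arbitrary one-sided shift of finite type $X_i$, and let $Y\subset X_1\times\dots\times X_k$ be a non-empty clopen set. By an \emph{end} we mean a pair $(p,i)$, where $p\in Y$ has finite $G|Y$-orbit and its $i$-th coordinate is not isolated in $X_i$. There are only finitely many ends. We say that $\gamma\in[[G|Y]]$ \emph{contracts} $(p,i)$ if $\gamma(p)=p$ and, near $p$, it acts on the $i$-th coordinate by $\mu x\mapsto\nu x$ with $\nu$ longer than $\mu$. Let $\Gamma$ be any subgroup of $[[G|Y]]$ containing the commutator subgroup $D([[G|Y]])$. Our results are as follows.
\begin{itemize}
\item $\Gamma$ is of type F$_n$ if and only if it is of type FP$_n$, if and only if every set of at most $n$ ends is contracted by a single element of $\Gamma$ (Theorem \ref{main}).
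\item If $G|Y$ has no finite orbit, then $\Gamma$ is of type F$_\infty$ (Corollary \ref{noorbit}). This holds as soon as one of the factors is irreducible and infinite, whatever the others are.
\item The largest $n$ for which $[[G|Y]]$ is of type F$_n$ can be found by solving finitely many systems of linear inequalities (Theorem \ref{matrix}). Every value in $\{0,1,2,\dots,\infty\}$ occurs for a single shift on a Cantor set (Section 7.2).
\item For the finite index subgroup fixing the finite orbits pointwise, the complement of the invariant $\Sigma^n$ consists of the positive combinations of at most $n$ characters attached to the ends (Theorem \ref{sigma}). For $H_n$ this is a theorem of Zaremsky \cite{Z}.
\item We obtain the finiteness length of the piecewise translation group of every orthohedral subset of $\Z^k$ (Section 7.3). R. Bieri and H. Sach \cite[Theorem B]{BS} determined it for stacks of parallel orthants.
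\end{itemize}
Here a group is of type F$_n$ if it has a classifying space with finite $n$-skeleton, and of type FP$_n$ if the trivial module $\Z$ has a projective resolution which is finitely generated up to degree $n$. The first property implies the second, and both are unchanged on passing to a subgroup of finite index. The finiteness length is the supremum of the $n$ for which F$_n$ holds.

The proof has two stages. In Sections 3 and 4 we work away from the finite orbits, with the poset of partitions used in \cite{Br,M}. The retraction in Lemma \ref{interval} is that of M. Stein \cite{St} (see \cite{FMWZ} for products), and the idea of contracting a subcomplex with unused pieces is Brown's. Matui's canonical form for the matrix is not available here. We replace it by a restriction to a real polyhedral cone.

In Section 5 we let $\Gamma$ act on a cube complex which records neighborhoods of the finite orbits, and whose stabilizers are the groups of the first stage. This complex generalizes the usual one for $H_n$ (see \cite{Br,Z}). A different cube complex with Thompson-like stabilizers is used in \cite{BHM}. Our condition on the ends is modelled on the tameness condition of Bieri and R. Strebel \cite{BSt} for metabelian groups, and filtering by Euclidean distance also goes back to \cite{BSt,BR}. The theorems are deduced in Section 6.

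%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We write $\Z_+$ and $\R_+$ for the non-negative integers and reals, $\#A$ for the cardinality of $A$, and $1_A$ for its characteristic function.

\subsection{The groupoids}

For $i=1,\dots,k$, let $(\V_i,\E_i)$ be a finite directed graph. We allow sinks, and regard vertices as paths of length zero. The terminal vertex of a finite path $\mu$ is $t(\mu)$. Let $X_i$ be the space of paths which are infinite or end at a sink, with the topology generated by the cylinder sets. Let $G_i$ be the groupoid of germs of the maps $\mu x\mapsto\nu x$, where $t(\mu)=t(\nu)$. When there are no sinks, $X_i$ is a general one-sided shift of finite type. If moreover every cycle has an exit, $G_i$ is the groupoid defined in \cite[Section 6.1]{M}. Otherwise it is the essentially principal quotient of that groupoid, and induces the same homeomorphisms. Put $G=G_1\times\dots\times G_k$.

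For $\tau\in\V_1\times\dots\times\V_k$, let $D_\tau\subset X_1\times\dots\times X_k$ consist of the tuples of paths starting at $\tau$. For a tuple $\mu$ of finite paths, we call $\mu D_{t(\mu)}$ a \emph{box} of \emph{type} $t(\mu)$, and $x\mapsto\mu x$ its canonical parametrization. Every clopen set is a finite disjoint union of boxes. We may therefore take $Y$ to be a finite disjoint union of copies of sets $D_\tau$, called its \emph{summands}. An injection between clopen subsets of such spaces is \emph{admissible} if it is locally of the form $\mu x\mapsto\nu x$. Then $[[G|Y]]$ is the group of admissible bijections of $Y$. For a clopen set $K\subset Y$ we regard $[[G|K]]$ as a subgroup of $[[G|Y]]$.

\begin{lemma}\label{reduced}
Without changing $G|Y$, its ends, or the meaning of contraction, we may assume that every vertex which is not a sink has a loop and emits at least two edges.
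\end{lemma}
\begin{proof}
Suppose that $\xi\in\V_i$ is not a sink and has no loop. Splitting summands according to the first edge of the $i$-th coordinate, we may assume that no summand starts at $\xi$. Delete $\xi$, and replace each path $ef$ with $t(e)=\xi$ by a single edge. This identifies the old and new spaces of paths starting at any other vertex. A map $\mu x\mapsto\nu x$ with $t(\mu)=\xi$ is the union of the maps $\mu fx\mapsto\nu fx$, so the germs are the same. Whether one path is a proper prefix of another is also unchanged.

After finitely many such steps every non-sink has a loop. If this loop is the only edge emitted by a vertex, then only one point of $X_i$ starts there. We delete the loop and shorten the paths accordingly.
\end{proof}

From now on the graphs are as in this lemma, and we fix one loop at each non-sink. The fixed loops are called \emph{principal} and the other edges \emph{secondary}. We call $i$ a \emph{direction} of $\tau$ if $\tau_i$ is not a sink. A box of type $\tau$ is then divided into at least two boxes, its \emph{children}, according to the next edge in the $i$-th coordinate. This is a \emph{cut} of \emph{kind} $(\tau,i)$. The principal child again has type $\tau$. Hence a cut never decreases the number of pieces of any type in a subdivision. Fix $c_0\in\N$ such that cutting any box once in each of its directions gives at most $c_0$ pieces.

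\subsection{Finite orbits}

We consider only the types of boxes of $Y$. Such a type is \emph{ordinary} if it is the type of a secondary child of a box of $Y$, and \emph{special} otherwise. Let $T$ be the set of ordinary types. Children of ordinary boxes are ordinary. Each summand has exactly one point which uses no secondary edge. Let $P$ be the set of these points in the special summands.

\begin{lemma}\label{orbits}
\begin{enumerate}
\item A box is special if and only if it meets $P$.
\item For any $C$, cuts turn the summands into a subdivision of $Y$ with at least $C$ pieces of each ordinary type.
\item $P$ is the set of points of $Y$ with finite $G|Y$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each condition says that the box is obtained from a special summand by repeatedly taking principal children.

(2) Every box is a piece of some subdivision obtained by cuts. Cutting it, then its principal child in the same direction, and so on, we obtain arbitrarily many pieces of the type of any of its secondary children. Further cuts do not decrease these numbers, and every type remains the type of a box inside some piece. So we can treat the ordinary types one after another.

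(3) By (1), a point lies in $P$ exactly when it has a neighborhood base of special boxes. Thus the finite set $P$ is invariant. Any other point lies in an ordinary box, so its orbit is infinite by (2).
\end{proof}

Let $Y_0$ and $Y_1$ be the unions of the ordinary and the special summands. The set $J$ of ends consists of the pairs $(p,i)$, where $p\in P$ and $i$ is a direction of the summand of $p$. For $j=(p,i)\in J$, let $\ell_j:Y_1\to Y_1$ put the principal loop in front of the $i$-th coordinate on the summand of $p$, and be the identity elsewhere. These injections commute. For $x\in\Z_+^J$ and $E\subset J$ we write $\ell^x=\prod_j\ell_j^{x_j}$ and $\ell_E=\prod_{j\in E}\ell_j$.

If $f:Y_1\to Y$ is admissible and fixes $P$ pointwise, there is a unique $\lambda(f)\in\Z^J$ such that
\begin{equation}\label{germ}
f\ell^x=\ell^{\lambda(f)+x}
\end{equation}
whenever all coordinates of $x$ are large. By restriction to $Y_1$, $\lambda$ defines a homomorphism on the pointwise stabilizer of $P$ in $[[G|Y]]$. An element $\gamma$ of this subgroup contracts $j$ if and only if $\lambda(\gamma)_j>0$. We are free to replace the summands by the pieces of a subdivision as in Lemma \ref{orbits} (2). This does not change $T$, $P$, $J$ or the homomorphism $\lambda$.

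\subsection{Tools from topology}

A space is $(-1)$-connected if it is non-empty. We identify a poset with its order complex, and a regular cell complex with its poset of cells. Order preserving maps $f\leq g$ are homotopic, and a non-empty directed poset is contractible. In every action below, the stabilizer of a cell fixes it pointwise.

\begin{theorem}[{\cite[Theorem 7.3.1]{Geo}, \cite[Theorem 2.2]{Br}}]\label{brown}
Let $\Gamma$ act on a cell complex $Z$ with cell stabilizers of type F$_n$.
\begin{enumerate}
\item If $Z$ is $(n{-}1)$-connected and has finitely many orbits of cells, then $\Gamma$ is of type F$_n$.
\item Suppose that $Z$ is contractible and is the increasing union of invariant subcomplexes $Z_r$, each with finitely many orbits of cells. If $\Gamma$ is of type FP$_n$, then for each $r$ and $i<n$ the map $\tilde H_i(Z_r)\to\tilde H_i(Z_{r'})$ is zero for some $r'\geq r$.
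\end{enumerate}
\end{theorem}

\begin{lemma}\label{relation}
Let $A,B$ be posets, let $\mathcal R\subset A\times B$ be downward closed, and put $\mathcal R_a=\{b\mid(a,b)\in\mathcal R\}$. If every $\mathcal R_a$ is contractible, then the projection $\mathcal R\to A$ is a homotopy equivalence. If every $\mathcal R_a$ is $n$-connected, then $\mathcal R$ is $n$-connected if and only if $A$ is.
\end{lemma}
\begin{proof}
The preimage of $A_{\geq a}$ deforms onto $\{a\}\times\mathcal R_a$ by $(a',b)\mapsto(a,b)$. So these are cases of Quillen's fiber lemmas \cite[Propositions 1.6 and 7.6]{Q}.
\end{proof}

\begin{lemma}\label{bounded}
For $n\geq-1$ and $c\geq1$ there is $s=s(n,c)$ with the following property. Let $v$ be a set, and let $\cL(F)$, $F\subset v$, be subcomplexes of a simplicial complex $\cL$ which increase with $F$. Suppose that whenever $\#F\leq s$, there is $F'\supset F$ with $\#F'\leq\#F+c$ such that $\cL(F')\neq\emptyset$ and every sphere of dimension at most $n$ in $\cL(F)$ is null-homotopic in $\cL(F')$. Then every sphere of dimension at most $n$ in $\cL'=\bigcup_{\#F\leq c}\cL(F)$ is null-homotopic in $\cL$.
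\end{lemma}
\begin{proof}
Put $s_{-1}=c$, $s_i=(i+1)s_{i-1}+2c$ and $s=s_n$. We extend the inclusion of the $n$-skeleton of $\cL'$ to its cone, so that the cone on each $i$-simplex is mapped into some $\cL(F)$ with $\#F\leq s_i$. The hypothesis for $F=\emptyset$ provides an image for the apex. By induction, the boundary of the cone on an $i$-simplex is mapped into some $\cL(F)$ with $\#F\leq(i+1)s_{i-1}+c$. We fill it in $\cL(F')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partitions and transpositions}

In this section and the next, $K$ denotes a clopen subset of $Y$ disjoint from $P$.

\subsection{The poset of partitions}

\begin{definition}
A \emph{brick} of type $\tau\in T$ is an admissible map $b:D_\tau\to Y$ whose image misses $P$. A \emph{partition} of $K$ is a finite set $u$ of bricks whose images are disjoint and cover $K$. Let $\rank(u)\in\Z_+^T$ count the bricks of each type. We say that $u$ is \emph{$C$-rich} if all entries of $\rank(u)$ are at least $C$, and that $K$ is $C$-rich if it has a $C$-rich partition.
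\end{definition}

To cut a brick $b\in u$ means to replace it by its compositions with the canonical parametrizations of the children of $D_\tau$ in one direction. Conversely, bricks of $u$ having the types of these children can be glued into one brick. We write $u\leq v$, and call $v$ an expansion of $u$, if $v$ is obtained from $u$ by successive cuts. Let $\B(K)$ be the resulting poset. The $C$-rich partitions form an upward closed subset.

The poset $\B(K)$ is directed. Indeed, every partition has an expansion consisting of canonical parametrizations of boxes. For all large $r$, it expands further to the partition into the boxes each of whose paths has length $r$, or is shorter and ends at a sink.

\begin{lemma}\label{interval}
Let $n\geq-1$ and $m=c_0(n+2)$. If $u<v$ and $\#v-\#u>m$, then the open interval $(u,v)$ is $n$-connected.
\end{lemma}
\begin{proof}
Suppose that a subdivision of $D_\tau$ is obtained by cuts. Then its trace on any box $B\subset D_\tau$ is obtained from $B$ by cuts. For, cutting a piece $B'$ in direction $i$ either leaves $B\cap B'$ inside one child, or cuts it in direction $i$. It follows that for expansions $w,w'$ of $u$, we have $w\leq w'$ exactly when the images of $w'$ refine those of $w$.

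For $w\geq u$, let $I(w)$ be the set of pairs $(b,i)$, $b\in u$, such that $w$ refines the cut of $b$ in direction $i$. For a set $I$ of such pairs, let $u_I$ be the expansion in which each $b$ is cut once in every direction $i$ with $(b,i)\in I$. Then $u_I\leq w$ if and only if $I\subset I(w)$. Also $I(u_I)=I$, and $I(w)\neq\emptyset$ when $w>u$. Hence $w\mapsto u_{I(w)}$ deforms $(u,v)$ onto
\[
\{u_I\mid\emptyset\neq I\subset I(v),\ u_I\neq v\}.
\]
If $u_{I(v)}\neq v$, this poset has a largest element. Otherwise it is a sphere of dimension $\#I(v)-2$. In that case $\#v-\#u\leq c_0\#I(v)$, so the dimension exceeds $n$.
\end{proof}

For $U\subset\B(K)$, let $U^{(r)}$ be the complex of chains in $U$ whose largest and smallest members differ in cardinality by at most $r$.

\begin{lemma}\label{short}
Let $n,m$ be as above, and let $U\subset\B(K)$ be non-empty and upward closed.
\begin{enumerate}
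\item $U^{(m)}$ is $n$-connected.
\item For $v\in U$, every sphere of dimension at most $n$ in $U_{<v}$ can be deformed into $\{u\in U_{<v}\mid\#v-\#u\leq m\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) One obtains $U^{(r)}$ from $U^{(r-1)}$ by attaching, for each $u<v$ with $\#v-\#u=r$, the contractible complex $[u,v]$ along the suspension of $(u,v)$. For $r>m$ this does not change $\pi_i$ for $i\leq n$. The union of these complexes is the directed poset $U$.

(2) Add the remaining elements $u$ in increasing order of $\#v-\#u$. Each is attached as a cone over the $n$-connected poset $(u,v)$.
\end{proof}

\subsection{Transpositions}

Two bricks $b,b'$ of the same type with disjoint images define a \emph{transposition}, which exchanges $b(x)$ and $b'(x)$ and fixes all other points. Let $\cS$ be the group generated by all transpositions, and $\cS(K)$ the group generated by those supported in $K$. They are normal in $[[G|Y]]$ and $[[G|K]]$, respectively. The group $[[G|K]]$ acts on $\B(K)$ by composition. The stabilizer of $u$ is the finite group of type preserving permutations of $u$, and it lies in $\cS(K)$.

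Let $W$ be the set of kinds $(\tau,i)$ with $\tau\in T$. A cut of kind $w$ increases the rank by a non-zero vector $m_w\in\Z_+^T$, which counts the secondary children.

\begin{lemma}\label{invariant}
Let $\omega\in\B(K)$ be $2$-rich. There are a quotient $A$ of $\Z^W$ and a map $h$ from the $2$-rich partitions of $K$ to $A$ such that the following hold.
\begin{enumerate}
\item $h(\omega)=0$, and a cut of kind $w$ adds the class of $w$ to $h$.
\item $h(u)=h(u')$ if and only if $u$ and $u'$ lie in the same $\cS(K)$-orbit.
\item The assignment $w\mapsto m_w$ induces a homomorphism on $A$, which sends $h(u)$ to $\rank(u)-\rank(\omega)$.
\item $[[G|K]]/\cS(K)$ embeds in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $[u]$ for the $\cS(K)$-orbit of a $2$-rich partition. Since bricks of the same type can be permuted, cutting gives a well-defined operation $[u]\mapsto w[u]$ for each $w\in W$. These operations commute, because two cuts can be made at different bricks. They are also injective. Indeed, suppose that $\gamma\in\cS(K)$ maps the cut of $u$ at $b$ to the cut of the same kind of $u'$ at $b'$. After composing $\gamma$ with a permutation, it maps the children of $b$ to the corresponding children of $b'$, and then $\gamma u=u'$.

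Thus $\Z_+^W$ acts on the orbits by injections. The differences $\alpha-\beta$ with $\alpha[\omega]=\beta[\omega]$ form a subgroup $\Lambda\subset\Z^W$. By injectivity, any $\alpha,\beta\in\Z_+^W$ with $\alpha-\beta\in\Lambda$ satisfy $\alpha[\omega]=\beta[\omega]$. Put $A=\Z^W/\Lambda$. As $\B(K)$ is directed, for each $u$ we can write $\beta[u]=\alpha[\omega]$. Put $h(u)=\alpha-\beta+\Lambda$. If also $\beta'[u']=\alpha'[\omega]$, then $[u]=[u']$ is equivalent to $(\alpha+\beta')[\omega]=(\alpha'+\beta)[\omega]$. So $h$ is well-defined and satisfies (1) and (2). Rank is constant on orbits, which gives (3).

Finally, $[[G|K]]$ acts on the orbits and commutes with $\Z_+^W$. Hence $h(\gamma u)=h(\gamma\omega)+h(u)$, and $\gamma\mapsto h(\gamma\omega)$ is a homomorphism. Its kernel is $\cS(K)$, by (2) and because the stabilizer of $\omega$ lies in $\cS(K)$.
\end{proof}

\begin{lemma}\label{finiteindex}
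$D(\cS)$ has finite index in $\cS$.
\end{lemma}
\begin{proof}
For a $3$-rich partition $u$ of some $K$, all transpositions of two bricks of $u$ of type $\tau$ have the same class in $\cS/D(\cS)$. This class is unchanged when we make a cut, or enlarge $K$ by adding bricks. By directedness it depends only on $\tau$.

Consider any transposition, given by $b,b'$. Extend $\{b,b'\}$ to a partition of a $3$-rich set. By directedness it has a $3$-rich expansion in which $b$ and $b'$ are subdivided in the same way. The transposition is a product of transpositions of bricks of this expansion. So $\cS/D(\cS)$ is generated by $\#T$ elements of order at most two.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness away from the finite orbits}

The constant in the next proposition does not depend on $K$. This matters, since $G|K$ may have finite orbits of its own.

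\begin{proposition}\label{away}
For every $n\geq1$ there is $C$ such that, if $K$ is $C$-rich, then every group between $\cS(K)$ and $[[G|K]]$ is of type F$_n$.
\end{proposition}
\begin{proof}
Put $m=c_0(n+2)$, $s=s(n,2m)$ and $C=s+c_0+2$. Let $\omega\in\B(K)$ be $C$-rich and take $A,h$ as in Lemma \ref{invariant}. Type F$_n$ is closed under extensions, so by part (4) of that lemma it is enough to treat $\cS(K)$.

We use the same letters for elements of $A$ and their images in $A\otimes\R$. The cone $\mathcal C=\sum_{w\in W}\R_+w$ is polyhedral, so it is defined by inequalities $\psi\geq0$ for $\psi$ in a finite set $\Psi$ of linear forms. Let
\[
U=\{u\in\B(K)\mid u\text{ is $2$-rich and }h(u)\in\mathcal C\}.
\]
This set contains $\omega$, is upward closed and is $\cS(K)$-invariant. In particular it is contractible. If $h(u)=\sum a_ww$ with $a_w\geq0$, then $\rank(u)=\rank(\omega)+\sum a_wm_w$. So every member of $U$ is $C$-rich, and $\sum a_w\leq\#u$. Consequently $h$ takes finitely many values on $U_r=\{u\in U\mid\#u\leq r\}$. Each partition has finitely many expansions in $U_r$. Therefore $\cS(K)$ acts on $U_r$ with finitely many orbits of simplices and finite stabilizers.

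We claim that $U_{<v}$ is $n$-connected when $v\in U$ and $\#v$ is large. Granting this, $U_r$ is $n$-connected for large $r$, because $U$ is built from it by attaching cones over the posets $U_{<v}$. Theorem \ref{brown} (1) then finishes the proof.

Choose $M$ such that $M\psi(w)\geq(s+1)\max_{w'\in W}\psi(w')$ whenever $\psi\in\Psi$ and $\psi(w)>0$. Write $h(v)=\sum a_ww$ with $a_w\geq0$. If $\#v$ is large, then $a_w\geq M$ for some $w$, which we fix. For $F\subset v$ put
\[
\cL(F)=\{u\in U_{<v}\mid v\setminus u\subset F\}.
\]
If $u<v$ and $\#v-\#u\leq m$, then $\#(v\setminus u)\leq2m$, and every chain in $U_{<v}$ with least member $u$ lies in $\cL(v\setminus u)$. By Lemma \ref{short} (2), it remains to check the hypothesis of Lemma \ref{bounded} with $c=2m$.

Let $\#F\leq s$. As $v$ is $C$-rich, there are distinct bricks in $v\setminus F$ having the types of the children of a cut of kind $w$. Add them to $F$ to obtain $F'$. They belong to every $u\in\cL(F)\cup\{v\}$. Gluing them, always in the same way, gives a $2$-rich partition $u'<u$ with $h(u')=h(u)-w$. We check that $u'\in U$. Let $\psi\in\Psi$. If $\psi(w)=0$, then $\psi(h(u'))=\psi(h(u))\geq0$. Suppose that $\psi(w)>0$. Since $v$ is obtained from $u'$ by at most $s+1$ cuts,
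\[
\psi(h(u'))\geq M\psi(w)-(s+1)\max_{w'\in W}\psi(w')\geq0.
\]
Thus $u\mapsto u'$ is an order preserving map from $\cL(F)\cup\{v\}$ to $\cL(F')$. The inequalities $u\geq u'\leq v'$ show that the inclusion $\cL(F)\to\cL(F')$ is null-homotopic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex of frames}

\subsection{Labelled simplices}

We begin with the complexes which will occur as links. Let $\Theta$ be a finite simplicial complex. Suppose that we are given at most $N$ \emph{slots}, where $N\geq1$. Each slot $\eta$ has a type in $T$ and a non-empty set $\dom\eta$. A \emph{labelled simplex} $(\theta,\beta)$ consists of a simplex $\theta$ of $\Theta$ and, for each slot with $\dom\eta\subset\theta$, a brick $\beta(\eta)$ of the type of $\eta$. These bricks, the labels, must have disjoint images. Faces are obtained by restriction.

For a partition $v$, let $\cL(v)$ be the regular cell complex of labelled simplices with all labels in $v$. Let $\cL_C(K)$ be the union of $\cL(v)$ over all $C$-rich partitions $v$ of $K$.

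\begin{lemma}\label{labelled}
For $n\geq-1$ and $N\geq1$ there is $C_0$ with the following property. Suppose that $\Theta$ has a simplex $Q$ with $\#Q\geq n+2$ such that $\theta\cup Q\in\Theta$ for every $\theta\in\Theta$. If $C\geq C_0$ and $K$ is $C$-rich, then $\cL_C(K)$ is $n$-connected.
\end{lemma}
\begin{proof}
Put $s=s(n,N)$, $m=c_0(n+2)$ and $C_0=s+N+m$.

First we show that $\cL(v)$ is $n$-connected when $v$ is $(s{+}N)$-rich. We apply Lemma \ref{bounded} to its barycentric subdivision. Each cell lies in some $\cL(F)$ with $\#F\leq N$. Given $F\subset v$ with $\#F\leq s$, choose distinct bricks $b_\eta\in v\setminus F$ of the correct types, one for each slot, and add them to $F$ to obtain $F'$. Let $\mathcal R$ consist of the pairs $((\theta,\beta),\rho)$, where $(\theta,\beta)$ is a cell of $\cL(F)$ of dimension at most $n$ and $\emptyset\neq\rho\subset Q\setminus\theta$. Since $Q\setminus\theta$ is never empty, Lemma \ref{relation} shows that the projection of $\mathcal R$ to the $n$-skeleton of $\cL(F)$ is a homotopy equivalence.

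Define $g((\theta,\beta),\rho)\in\cL(F')$ to be $\theta\cup\rho$, labelled by $\beta(\eta)$ if $\dom\eta\subset\theta$ and by $b_\eta$ if $\dom\eta$ meets $\rho$. This map is order preserving. Writing $b$ for the labelling by the $b_\eta$, we have
\[
(\theta,\beta)\leq g((\theta,\beta),\rho)\geq(\rho,b)\leq(Q,b).
\]
Hence the $n$-skeleton of $\cL(F)$ is null-homotopic in $\cL(F')$, as required.

Now let $U$ be the set of $C$-rich partitions of $K$. Relate a simplex of $U^{(m)}$ to a cell of $\cL_C(K)$ if all labels of the cell belong to all partitions in the simplex. This relation is downward closed. The cells related to a chain $u_0<\dots<u_r$ form $\cL(u_0\cap\dots\cap u_r)$. This complex is $n$-connected, because at most $m$ bricks of $u_0$ are cut.

For a fixed cell, consider the members of $U$ containing its labels. Removing the labels identifies them with a non-empty upward closed set of partitions of the rest of $K$. So the simplices related to the cell form an $n$-connected complex by Lemma \ref{short} (1). The complex $U^{(m)}$ is $n$-connected too. Applying Lemma \ref{relation} to both projections, we conclude that $\cL_C(K)$ is $n$-connected.
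\end{proof}

\subsection{Frames}

For the rest of this section, $\Gamma\subset[[G|Y]]$ is a subgroup which contains $\cS$ and fixes $P$ pointwise. Put $L=\lambda(\Gamma)\subset\Z^J$. We assume that $Y_0$ is $2$-rich.

\begin{definition}
A \emph{frame} is an admissible map $f:Y_1\to Y$ fixing $P$ pointwise such that $K_f=Y\setminus f(Y_1)$ is $2$-rich. We call $\lambda(f)$ its \emph{position}.
\end{definition}

The inclusion $\iota:Y_1\to Y$ is a frame of position $0$. If $f$ is a frame, $\gamma\in\Gamma$ and $x\in\Z_+^J$, then $\gamma f\ell^x$ is a frame of position $\lambda(\gamma)+\lambda(f)+x$. The stabilizer of $f$ in $\Gamma$ is $\Gamma\cap[[G|K_f]]$, which contains $\cS(K_f)$.

\begin{lemma}\label{frames}
\begin{enumerate}
\item Frames of the same position lie in the same $\cS$-orbit.
\item Let $C\geq2$ and $R'\in\N$, and suppose that $Y_0$ is $(C+c_0R'\#J)$-rich. Then each point of $L+\Z_+^J-R'1_J$ is the position of a frame, and $K_f$ is $C$-rich for every frame $f$ with such a position.
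\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\lambda(f)=\lambda(f')$, then by \eqref{germ} there is $x$ with $f\ell^x=f'\ell^x$. Call this frame $g$. Let $v$ be a partition of $Y_1\setminus\ell^x(Y_1)$, and let $u,u'$ be $2$-rich partitions of $K_f,K_{f'}$. The partitions $u\cup fv$ and $u'\cup f'v$ of $K_g$ have a common expansion. Make cuts of the kinds leading to this expansion, but only inside $u$ and $u'$. By Lemma \ref{invariant}, some $\gamma\in\cS(K_g)$ now maps $u\cup fv$ to $u'\cup f'v$. Composing with a permutation, we may assume that $\gamma fb=f'b$ for all $b\in v$. Since $\gamma g=g$, we get $\gamma f=f'$.

(2) Given a frame $f$ and $j\in J$, we obtain a map $g$ with $g\ell_j=f$ by gluing to $f$ at most $c_0$ bricks of a partition of $K_f$, one for each secondary child. Starting from $\iota$, do this $R'$ times for each $j$. The result is a frame $f$ of position $-R'1_J$ with $K_f$ being $C$-rich. The frames $\gamma f\ell^x$ also have $C$-rich complements, and they realize all the required positions. Now use (1).
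\end{proof}

For $\Omega\subset\Z^J$ we define a cube complex $Z(\Omega)$. It has a cube $(f,E)$ of dimension $\#E$ for each frame $f$ and each $E\subset J$ such that all its vertices $f\ell_{E'}$, $E'\subset E$, have positions in $\Omega$. The two faces of $(f,E)$ transverse to $j\in E$ are $(f,E\setminus\{j\})$ and $(f\ell_j,E\setminus\{j\})$. An element $\gamma\in\Gamma$ maps $Z(\Omega)$ isomorphically onto $Z(\Omega+\lambda(\gamma))$. The stabilizer of $(f,E)$ is that of $f$. If $\Omega$ is a finite union of cosets of $L$, then $Z(\Omega)$ has finitely many $\Gamma$-orbits of cubes by Lemma \ref{frames} (1).

\begin{lemma}\label{contractible}
If $0\in\Omega$ and $\Omega+\Z_+^J\subset\Omega$, then $Z(\Omega)$ is contractible.
\end{lemma}
\begin{proof}
The points of $Z(\Omega)$ can be written as $[f,y]$, with $\lambda(f)\in\Omega$ and $y\in\R_+^J$, subject to $[f\ell^x,y]=[f,x+y]$. By \eqref{germ}, the flow $[f,y]\mapsto[f,y+t1_J]$ carries any finite subcomplex into the contractible subcomplex $\{[\iota,y]\mid y\in\R_+^J\}$.
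\end{proof}

Next we describe the link of a vertex $f$ of position $a\in\Omega$. Let $\e_j$ be the standard basis of $\R^J$. Let $\Theta(a,\Omega)$ be the complex whose simplices are the non-empty sets $\theta\subset\{\pm\e_j\mid j\in J\}$ which contain no opposite pair and satisfy $a+\sum_{e\in\theta'}e\in\Omega$ for all $\theta'\subset\theta$.

A slot $\eta$ consists of a point $p\in P$, a non-empty set $I(\eta)$ of ends at $p$, and a secondary edge leaving the summand of $p$ in each of the corresponding directions. Let $B_\eta$ be the box of this summand consisting of the points which begin with these edges. The type of $\eta$ is that of $B_\eta$, and $\dom\eta=\{-\e_j\mid j\in I(\eta)\}$. There are at most $N=c_0\#P+1$ slots.

\begin{lemma}\label{link}
Let $C\geq N+2$, and suppose that $K_g$ is $C$-rich for every vertex $g$ of $Z(\Omega)$. Then the link of $f$ in $Z(\Omega)$ is the complex $\cL_C(K_f)$ formed from $\Theta(a,\Omega)$ and these slots.
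\end{lemma}
\begin{proof}
A cube containing $f$ has the form $(g,E\sqcup E')$ with $g\ell_E=f$. It determines the set $\theta=\{-\e_j\mid j\in E\}\cup\{\e_j\mid j\in E'\}$. We have
\[
Y_1\setminus\ell_E(Y_1)=\bigsqcup_{I(\eta)\subset E}\ell_{E\setminus I(\eta)}(B_\eta).
\]
So an admissible map $g$ with $g\ell_E=f$ amounts to a labelling of $\theta$ by bricks in $K_f$. The label of $\eta$ is the canonical parametrization of $B_\eta$ followed by $g\ell_{E\setminus I(\eta)}$. Passing to a face containing $f$ restricts the labelling.

If $g$ is a vertex of $Z(\Omega)$, then the labels and a $C$-rich partition of $K_g$ together form a $C$-rich partition of $K_f$. Conversely, if the labels belong to a $C$-rich partition of $K_f$, then the remaining bricks form a $2$-rich partition of $K_g$, and so $g$ is a frame.
\end{proof}

\subsection{Neighborhoods of cones}

Let $H$ be a closed convex cone in the real span $L_\R$ of $L$. Put
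\[
H^\circ=\{\nu\in\R^J\mid\langle\nu,x\rangle\leq0\ \ \forall x\in H\},\qquad
H_R=\{a\in\Z^J\mid\dist(a,H)\leq R\},
\]
where the distance is Euclidean. Let $q(H)$ be the least number of non-zero coordinates of a non-zero vector in $H^\circ\cap\R_+^J$. If there is no such vector, put $q(H)=\infty$.

\begin{proposition}\label{cone}
Put $q=q(H)$. If $q<\infty$, fix a vector $\phi\in H^\circ\cap\R_+^J$ with exactly $q$ non-zero coordinates. If $R$ is large enough, and $Y_0$ is rich enough in terms of $R$, then the following hold.
\begin{enumerate}
\item $Z(H_R)$ is $(q{-}2)$-connected, and is contractible if $q=\infty$.
\item Let $q<\infty$. If $H_R\subset\Omega\subset\Z^J$ and $\langle\phi,\cdot\rangle$ is bounded above on $\Omega$, then the map $\tilde H_{q-1}(Z(H_R))\to\tilde H_{q-1}(Z(\Omega))$ is not zero.
\end{enumerate}
\end{proposition}
\begin{proof}
If $J$ is empty, the complex is a point. So let $d=\#J\geq1$. By compactness there is $\ep\in(0,1)$ such that every unit vector in $H^\circ$ has a coordinate less than $-\ep$, or at least $q$ coordinates greater than $\ep$. If $q<\infty$, normalize $\phi$ to length one, let $E$ be its support, and require also $\phi_j>2\ep$ for $j\in E$. Let $R\geq8d/\ep^2$. For $r\in\Z_+$ put
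\[
H(r)=H+\left[0,\frac{r\ep}{2\sqrt d}\right]^J,\qquad
\Omega_r=\{a\in\Z^J\mid\dist(a,H(r))\leq R\}.
\]
Then $\Omega_0=H_R$, and $Z(\bigcup_r\Omega_r)$ is contractible by Lemma \ref{contractible}. For $r\geq1$, the set $H(r)$ lies within distance $\ep/2$ of $H(r-1)$. Hence
\begin{equation}\label{earlier}
a\in\Z^J,\quad\dist(a,H(r))\leq R-\ep/2\quad\Longrightarrow\quad a\in\Omega_{r-1}.
\end{equation}
Choose $R'$ so that $L+\Z_+^J-R'1_J$ contains every $\Omega_r$. Choose $C\geq2^dN+2$, and if $q<\infty$ take it at least as large as the constant of Lemma \ref{labelled} for $q-2$ and $N$. We assume that $Y_0$ is as rich as Lemma \ref{frames} (2) requires.

(1) Let $a\in\Omega_r\setminus\Omega_{r-1}$. Write $a=c+\rho\nu$, where $c$ is the nearest point of $H(r)$ and $\nu$ is a unit vector. Then $R-\ep/2<\rho\leq R$. The convex set $H(r)$ lies in the half-space $\langle\nu,x-c\rangle\leq0$ and contains $c+H$, so $\nu\in H^\circ$. For $b\in\{-1,0,1\}^J$ we have
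\[
\rho+\langle\nu,b\rangle\leq\dist(a+b,H(r))\leq\lVert\rho\nu+b\rVert
\leq\rho+\langle\nu,b\rangle+\frac{d}{2\rho},
\]
and $d/2\rho\leq\ep/2$. Let $Q$ be the set of $e\in\{\pm\e_j\}$ with $\langle\nu,e\rangle<-\ep$. For $e\in Q$, these inequalities and \eqref{earlier} give $a-e\notin\Omega_r$ and
\begin{equation}\label{descend}
a+b\in\Omega_r\quad\Longrightarrow\quad a+b+e\in\Omega_{r-1},
\end{equation}
whenever $b$ and $b+e$ lie in $\{-1,0,1\}^J$.

Suppose that $\Omega_{r-1}\cup\{a\}\subset\Omega'\subset\Omega_r$. We have just shown that $Q$ is a simplex of $\Theta(a,\Omega')$ whose union with any simplex is a simplex. Consider the link in $Z(\Omega')$ of a frame of position $a$, as described in Lemma \ref{link}. If $Q$ contains some $\e_j$, then the link is a cone, since $\e_j$ is not in the domain of any slot. Otherwise $\#Q\geq q$ by the choice of $\ep$, and the link is $(q{-}2)$-connected by Lemma \ref{labelled}.

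Now add the countably many points of $\Omega_r\setminus\Omega_{r-1}$ one at a time. Two frames of the same position never share a cube. So, up to homotopy, each step attaches cones over the links of the new vertices. It follows that every pair $(Z(\Omega_r),Z(\Omega_0))$ is $(q{-}1)$-connected, and that the inclusion is a homotopy equivalence if $q=\infty$. The union is contractible, and (1) follows.

(2) The supremum $M_r$ of $\langle\phi,\cdot\rangle$ on $\Omega_r$ is finite and tends to infinity. So we can choose $r\geq1$ and $a\in\Omega_r$ with
\begin{equation}\label{record}
\langle\phi,a\rangle>M_{r-1}\geq\sup_{x\in\Omega}\langle\phi,x\rangle.
\end{equation}
Write $a=c+\rho\nu$ as before. Take $a'\in\Z^J$ within distance $\sqrt d/2$ of $c+(R-\sqrt d)\phi$. By \eqref{earlier}, $a'$ is in $\Omega_{r-1}$. Hence
\[
R-\tfrac32\sqrt d\leq\langle\phi,a'-c\rangle<\langle\phi,a-c\rangle=\rho\langle\phi,\nu\rangle.
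\]
As $\rho\leq R$, this yields $\lVert\phi-\nu\rVert^2<3\sqrt d/R<\ep^2$. Therefore $\nu_j>\ep$ for $j\in E$. By \eqref{descend}, $a-1_{E'}\in\Omega_{r-1}$ for every non-empty $E'\subset E$.

Let $f$ be a frame of position $a$. From one $C$-rich partition of $K_f$, choose distinct bricks $b_{\eta,\delta'}$ of the type of $\eta$, for all slots with $I(\eta)\subset E$ and all $\delta'\in\{0,1\}^{I(\eta)}$. For $\delta\in\{0,1\}^E$, the labels $b_{\eta,\delta|I(\eta)}$ define a frame $g_\delta$ with $g_\delta\ell_E=f$. Orient the cubes using an order on $J$, and put
\[
z=\sum_{\delta\in\{0,1\}^E}(-1)^{\sum_j\delta_j}(g_\delta,E).
\]
The frame $g_\delta\ell_j$ does not depend on $\delta_j$. So the faces containing $f$ cancel, and $\partial z$ is a reduced $(q{-}1)$-cycle in $Z(\Omega_{r-1})$. By the proof of (1), it is homologous there to a cycle of $Z(\Omega_0)$. Suppose that the map in (2) is zero. Then $\partial z=\partial z'$ for a chain $z'$ in $Z(\Omega_{r-1})\cup Z(\Omega)$.

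Define a $q$-cochain $\kappa$ on $Z(\Z^J)$ as follows. Put $\kappa(g,E)=1$ if $g\ell^x=g_0\ell^y$ for some $x,y\in\Z_+^{J\setminus E}$, and let $\kappa$ vanish on all other cubes. For $j\notin E$, it takes equal values on the opposite faces $(g,E)$ and $(g\ell_j,E)$ of $(g,E\cup\{j\})$. Hence $\kappa$ is a cocycle.

If $\kappa(g,E)=1$, then the position of $g\ell_E$ agrees with $a$ on $E$. So $\kappa(z')=0$ by \eqref{record}. Next suppose that $\kappa(g_\delta,E)=1$. Comparing positions, we get $g_\delta\ell^x=g_0\ell^x$ for some $x\in\Z_+^{J\setminus E}$. For $j\in E$, take a slot with $I(\eta)=\{j\}$. The box $\ell_{E\setminus\{j\}}(B_\eta)$ is mapped into itself by $\ell^x$, so its images under $g_\delta$ and $g_0$ meet. These are the images of $b_{\eta,\delta_j}$ and $b_{\eta,0}$, and therefore $\delta_j=0$. Thus $\kappa(z)=1$.

We have found a $q$-cycle $z-z'$ on which a cocycle does not vanish. This is impossible, because $Z(\Z^J)$ is contractible.
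\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness properties}

\subsection{The main theorem}

Recall that nothing is assumed about the graphs or about $Y$.

\begin{theorem}\label{main}
Let $\Gamma$ be a subgroup of $[[G|Y]]$ containing $D([[G|Y]])$, or more generally containing $D(\cS)$. For $n\geq1$ the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is of type F$_n$.
\item $\Gamma$ is of type FP$_n$.
\item For every set of at most $n$ ends, some element of $\Gamma$ contracts all of them.
\end{enumerate}
\end{theorem}
\begin{proof}
None of the conditions changes on passing to a subgroup of finite index. For (3), replace an element by a power. By Lemma \ref{finiteindex}, $\Gamma$ has finite index in $\Gamma\cS$. So we may assume that $\Gamma$ contains $\cS$ and fixes $P$ pointwise.

Let $L=\lambda(\Gamma)$, $H=L_\R$ and $q=q(H)$. Then $H^\circ=L^\perp$. For non-empty $E\subset J$, the lattice $L$ contains a vector which is positive on $E$ if and only if $L_\R$ does. By the separation theorem, this happens if and only if no non-zero vector of $\R_+^E$ is orthogonal to $L$. Hence (3) says that $n<q$.

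Choose $R$ as in Proposition \ref{cone}, and $R'$ such that $\hat\Omega=L+\Z_+^J-R'1_J$ contains $H_R$. By Lemma \ref{orbits} (2), we can make $Y_0$ as rich as we wish. So we may assume that Proposition \ref{cone} applies. By Lemma \ref{frames} (2) and Proposition \ref{away}, we may also assume that all cell stabilizers of $Z(\hat\Omega)$ are of type F$_n$. Note that each $H_r$ is a finite union of cosets of $L$.

If $n<q$, then $Z(H_R)$ is $(n{-}1)$-connected, and $\Gamma$ is of type F$_n$ by Theorem \ref{brown} (1).

If $q\leq n$, filter the contractible complex $Z(\hat\Omega)$ by the subcomplexes $Z(\hat\Omega\cap H_r)$, $r\geq R$. The vector $\phi$ of Proposition \ref{cone} is orthogonal to $L$, so $\langle\phi,\cdot\rangle$ is bounded on each $H_r$. Thus $\tilde H_{q-1}(Z(H_R))$ has non-zero image at every stage of the filtration. By Theorem \ref{brown} (2), $\Gamma$ is not of type FP$_n$. Since (1) always implies (2), the theorem follows.
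\end{proof}

\begin{corollary}\label{noorbit}
The group $\Gamma$ above is of type F$_\infty$ if and only if one of its elements contracts every end. This is so, in particular, when $G|Y$ has no finite orbit.
\end{corollary}

\subsection{A formula in terms of the matrices}

We keep the normalization of Lemma \ref{reduced}. For $j=(p,i)\in J$, let $m_j\in\Z_+^T$ count the secondary children of the summand of $p$ in direction $i$. By a \emph{weight} we mean a linear form $\psi$ on $\R^T$ with $\psi(m_w)=0$ for all $w\in W$. Equivalently, it is a real function on the ordinary types which is additive under cuts. It may take negative values. We call $\psi(m_j)$ the \emph{flux} of $\psi$ at $j$.

\begin{theorem}\label{matrix}
Consider the weights whose fluxes are all non-negative and not all zero. If there are none, then $[[G|Y]]$ is of type F$_\infty$. Otherwise, let $q$ be the least number of ends at which such a weight has positive flux. Then $[[G|Y]]$ is of type F$_{q-1}$ and is not of type FP$_q$.
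\end{theorem}
\begin{proof}
Let $L$ be the image under $\lambda$ of the pointwise stabilizer of $P$, and let $M\subset\Z^T$ be generated by the $m_w$, $w\in W$. We claim that
\[
L=\Bigl\{a\in\Z^J\Bigm|\sum_ja_jm_j\in M\Bigr\}.
\]
We may assume that $Y_0$ is $1$-rich. As $\B(K)$ is directed, the rank of a partition of $K$ defines a class $[K]\in\Z^T/M$, which is invariant under admissible bijections. Conversely, suppose that $K,K'$ are $1$-rich and $[K]=[K']$. After suitable cuts they have partitions of equal rank, and so there is an admissible bijection between them.

For $x\in\Z_+^J$ put $K_x=Y\setminus\ell^x(Y_1)$. This set is $1$-rich, and $[K_x]=[Y_0]+\sum x_jm_j$. By \eqref{germ}, $a$ is in $L$ if and only if, for some $x\in\Z_+^J$ with $a+x\in\Z_+^J$, there is an admissible bijection $K_x\to K_{a+x}$. This proves the claim.

It follows that $L^\perp$ consists of the vectors $(\psi(m_j))_j$, where $\psi$ is a weight. So the number $q$ of the statement is $q(L_\R)$, and the proof of Theorem \ref{main} gives the result.
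\end{proof}

\subsection{The $\Sigma$-invariants}

For a group $\Gamma$ of type F$_n$, we regard the Bieri-Neumann-Strebel-Renz invariants $\Sigma^n(\Gamma)\subset\Sigma^n(\Gamma;\Z)$ as sets of non-zero homomorphisms $\chi:\Gamma\to\R$ (\cite{BR,Re}). We need three known facts. In (b) and (c), $\Gamma$ acts on an $(n{-}1)$-connected complex $Z$ with finitely many orbits of cells and with stabilizers of type F$_n$.
\begin{enumerate}
\item[(a)] If $\chi$ vanishes on a subgroup of type F$_n$ containing $D(\Gamma)$, then $\chi\in\Sigma^n(\Gamma)$ (\cite{BR,Re}).
\item[(b)] If the restriction of $\chi$ to each cell stabilizer is non-zero and lies in its $\Sigma^n$, then $\chi\in\Sigma^n(\Gamma)$ (\cite[Section 3]{MMV}).
\item[(c)] Suppose that a function $\hat\chi$ on the vertices satisfies $\hat\chi(\gamma x)=\chi(\gamma)+\hat\chi(x)$. Let $Z^t$ be spanned by the vertices with $\hat\chi\geq t$. Then $\chi$ lies in $\Sigma^n(\Gamma)$, respectively $\Sigma^n(\Gamma;\Z)$, if and only if for each $t$ there is $t'\leq t$ such that $Z^t\to Z^{t'}$ is trivial on $\pi_i$, respectively $\tilde H_i$, for $i<n$ (\cite[Theorem 3.8]{Me96}, \cite[Theorem A]{Me97}).
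\end{enumerate}
The homotopical statements in degrees above two follow from the cited ones by means of $\Sigma^n(\Gamma)=\Sigma^2(\Gamma)\cap\Sigma^n(\Gamma;\Z)$. Statement (c) also fixes our sign convention.

\begin{theorem}\label{sigma}
Suppose that $\Gamma\subset[[G|Y]]$ contains $\cS$, fixes $P$ pointwise and is of type F$_n$. Then $\Sigma^n(\Gamma)=\Sigma^n(\Gamma;\Z)$. A non-zero homomorphism $\chi$ lies outside this set if and only if $\chi=-\langle\phi,\lambda(\cdot)\rangle$ for some $\phi\in\R_+^J$ with at most $n$ non-zero coordinates.
\end{theorem}
\begin{proof}
Let $L=\lambda(\Gamma)$. By the proof of Theorem \ref{main}, $q(L_\R)>n$, and $Z=Z((L_\R)_R)$ satisfies the assumptions above when $R$ is large and $Y_0$ is rich enough. The group $\cS$ is generated by involutions, so $\chi$ vanishes on it.

Suppose first that $\chi(\gamma)\neq0$ for some $\gamma$ with $\lambda(\gamma)=0$. Then $\chi$ is not of the stated form. By Lemma \ref{frames} (1), each frame $f$ is fixed by an element of $\cS\gamma$. So $\chi$ is non-zero on the stabilizer of $f$, while it vanishes on $\cS(K_f)$. For a vertex $f$ of $Z$, the latter group is of type F$_n$ and has abelian quotient. Now (a) and (b) give $\chi\in\Sigma^n(\Gamma)$.

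Otherwise $\chi=\langle\xi,\lambda(\cdot)\rangle$ for some $\xi\in\R^J$. Put $\hat\chi(f)=\langle\xi,\lambda(f)\rangle$ and $H=\{x\in L_\R\mid\langle\xi,x\rangle\geq0\}$. Then $H^\circ=L^\perp-\R_+\xi$. Since $q(L_\R)>n$, we have $q(H)\leq n$ exactly when $\chi$ has the stated form. We may assume that Proposition \ref{cone} applies to $H$ with the same $R$. For $a\in L$ and $t=\langle\xi,a\rangle$,
\[
Z^{t+R\lVert\xi\rVert}\subset Z(H_R+a)\subset Z^{t-R\lVert\xi\rVert},
\]
and the middle term is isomorphic to $Z(H_R)$. If $q(H)>n$, it is $(n{-}1)$-connected, and $\chi\in\Sigma^n(\Gamma)$ by (c).

If $q(H)\leq n$, scale the vector $\phi$ of Proposition \ref{cone} so that $\phi+\xi\in L^\perp$. Then $\langle\phi,\cdot\rangle$ is bounded above on the positions in each $Z^t$. Part (2) of that proposition and (c) show that $\chi\notin\Sigma^n(\Gamma;\Z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
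\section{Examples}

\subsection{Groupoids without finite orbits}

Suppose that the matrix of one factor is irreducible and is not a permutation matrix. Then every orbit of $G|Y$ is infinite. By Corollary \ref{noorbit}, every group between $D([[G|Y]])$ and $[[G|Y]]$ is of type F$_\infty$, whatever the other factors are. For $k=1$ this includes the simple group $D([[G|Y]])$ and the kernel $[[G|Y]]_0$ of the index map, whose finite presentability was asked about at the end of \cite[Section 6.6]{M}.

For the reducible matrix $\left[\begin{smallmatrix}2&1\\0&1\end{smallmatrix}\right]$, let $Y$ consist of the paths starting at the first vertex. There is again no finite orbit. The group is $QV$, and we recover the theorem of \cite{NS} mentioned in Section 1.

\subsection{Cycles attached to an irreducible graph}

Start from the graph on $\{\zeta,\xi\}$ with matrix $\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$, which was studied in \cite[Section 6.7.3]{M}. Add $a+b$ vertices, each emitting a loop and one further edge. Let this edge end at $\zeta$ for $a$ of the vertices, and at $\xi$ for the other $b$. The shift space is a Cantor set with $a+b$ ends.

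The weights are given by $\psi(\zeta)+\psi(\xi)=0$. Thus $a$ fluxes equal $\psi(\zeta)$ and $b$ fluxes equal $-\psi(\zeta)$. If $a\geq1$ and $b=0$, Theorem \ref{matrix} says that $[[G]]$ is of type F$_{a-1}$ and not of type FP$_a$. If $a,b\geq1$, it is of type F$_\infty$. So every finiteness length occurs on a Cantor set, and adding a single vertex can raise it from $0$ to $\infty$. Note that the obstructing weight takes both signs on the ordinary types.

\subsection{Piecewise translations}

An orthant of type $\tau\in\{+,-,0\}^k$ is a translate in $\Z^k$ of the product whose $i$-th factor is $\Z_+$, $-\Z_+$ or $\{0\}$ according to $\tau_i$. Let $O\subset\Z^k$ be an infinite orthohedral set, that is, a finite disjoint union of orthants $O_1,\dots,O_r$. The group $\pet(O)$ of \cite{BS} consists of the permutations of $O$ which are translations on the pieces of some such decomposition.

Take for each factor the graph on $\{+,-,0\}$ in which $+$ and $-$ each emit a loop and an edge to the sink $0$. An orthant of type $\tau$ is then the dense set of isolated points of $D_\tau$, and suborthants correspond to boxes. Hence $\pet(O)=[[G|Y]]$, where $Y$ has one summand for each $O_i$.

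Order the types of the orthants contained in $O$ by letting $\tau\leq\tau'$ when $\tau$ arises from $\tau'$ by changing some entries to $0$. The special types are the maximal ones. Let $T'$ be the set of non-maximal types all of whose strict upper bounds are maximal. Every cut has exactly one secondary child. So the weights are precisely the functions supported on $T'$, and Theorem \ref{matrix} shows that the finiteness length of $\pet(O)$ is
\[
\min_{\tau\in T'}\#\{i\mid\text{the type of $O_i$ is greater than $\tau$}\}-1.
\]
For $r$ parallel orthants this is $r-1$, as in \cite[Theorem B]{BS}. For $O=\Z^k$ it is $1$, so $\pet(\Z^k)$ is finitely generated but not of type FP$_2$.

\subsection{Stabilizers in Thompson's group $V$}

Let $F\subset\{0,1\}^\N$ be a subset for which there are only finitely many sets $F_\mu=\{x\mid\mu x\in F\}$, as $\mu$ ranges over the finite words. Sofic subshifts are examples. Form the graph with the sets $F_\mu$ as vertices and with edges from $F_\mu$ to $F_{\mu0}$ and $F_{\mu1}$. The space $Y$ of paths starting at $F$ is $\{0,1\}^\N$. A map $\mu x\mapsto\nu x$ respects $F$ exactly when $F_\mu=F_\nu$. Hence $[[G|Y]]$ is the setwise stabilizer of $F$ in $V$, and Theorem \ref{matrix} determines its finiteness length. If $F$ is closed, proper and non-empty, the graph is reducible, because $\emptyset$ is a vertex from which $F$ cannot be reached.

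\begin{thebibliography}{99}

\bibitem{BBMZ}
J. Belk, C. Bleak, F. Matucci and M. C. B. Zaremsky,
\textit{Hyperbolic groups satisfy the Boone-Higman conjecture},
arXiv:2309.06224.

\bibitem{BHM}
J. Belk, J. Hyde and F. Matucci,
\textit{Finite germ extensions},
arXiv:2407.03149.

\bibitem{BR}
R. Bieri and B. Renz,
\textit{Valuations on free resolutions and higher geometric invariants of groups},
Comment. Math. Helv. 63 (1988), 464--497.

\bibitem{BS}
R. Bieri and H. Sach,
\textit{Groups of piecewise isometric permutations of lattice points},
arXiv:1606.07728.

\bibitem{BSt}
R. Bieri and R. Strebel,
\textit{Valuations and finitely presented metabelian groups},
Proc. London Math. Soc. 41 (1980), 439--464.

\bibitem{Br}
K. S. Brown,
\textit{Finiteness properties of groups},
J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{FH}
D. S. Farley and B. Hughes,
\textit{Finiteness properties of some groups of local similarities},
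Proc. Edinb. Math. Soc. 58 (2015), 379--402.

\bibitem{FMWZ}
M. G. Fluch, M. Marschler, S. Witzel and M. C. B. Zaremsky,
\textit{The Brin-Thompson groups $sV$ are of type F$_\infty$},
Pacific J. Math. 266 (2013), 283--295.

\bibitem{Geo}
R. Geoghegan,
\textit{Topological methods in group theory},
Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{Li}
X. Li,
\textit{Left regular representations of Garside categories II. Finiteness properties of topological full groups},
arXiv:2110.04505.

\bibitem{M}
H. Matui,
\textit{Topological full groups of one-sided shifts of finite type},
J. Reine Angew. Math. 705 (2015), 35--84. arXiv:1210.5800.

\bibitem{MMV}
J. Meier, H. Meinert and L. VanWyk,
\textit{Higher generation subgroup sets and the $\Sigma$-invariants of graph groups},
Comment. Math. Helv. 73 (1998), 22--44.

\bibitem{Me96}
H. Meinert,
\textit{The homological invariants for metabelian groups of finite Pr\"ufer rank: a proof of the $\Sigma^m$-conjecture},
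Proc. London Math. Soc. 72 (1996), 385--424.

\bibitem{Me97}
H. Meinert,
\textit{Actions on $2$-complexes and the homotopical invariant $\Sigma^2$ of a group},
J. Pure Appl. Algebra 119 (1997), 297--317.

\bibitem{NS}
B. E. A. Nucinkis and S. St. John-Green,
\textit{Quasi-automorphisms of the infinite rooted $2$-edge-coloured binary tree},
Groups Geom. Dyn. 12 (2018), 529--570.

\bibitem{Q}
D. Quillen,
\textit{Homotopy properties of the poset of nontrivial $p$-subgroups of a group},
Adv. Math. 28 (1978), 101--128.

\bibitem{Re}
B. Renz,
\textit{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen},
Dissertation, Universit\"at Frankfurt, 1988.

\bibitem{St}
M. Stein,
\textit{Groups of piecewise linear homeomorphisms},
Trans. Amer. Math. Soc. 332 (1992), 477--514.

\bibitem{Z}
M. C. B. Zaremsky,
\textit{The BNSR-invariants of the Houghton groups, concluded},
arXiv:1808.00634.

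\end{thebibliography}

\end{document}
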